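Claude

*Autonomous unpublished manuscript*

Number Theory (*Group Theory*)

# On Artin conductors of large degree: comparison with discriminants

**Résumé.** Nous comparons, en grand degré, les conducteurs des représentations d'Artin irréductibles aux discriminants des corps de nombres. La racine carrée de la minoration d'Odlyzko disparaît lorsque les facteurs de composition classiques de l'image sont de rang borné. En général, l'exposant 1/2 peut être remplacé par 2/3.

**Abstract.** Weil's explicit formula gives an asymptotic lower bound for the root discriminants of number fields. For the root conductors of irreducible Artin representations it has given only the square root of that bound, and Jones and Roberts suggested that this loss is unnecessary. We confirm this whenever the classical composition factors of the image have bounded rank, in particular for solvable images and for symmetric groups. For arbitrary images we raise the exponent from 1/2 to 2/3. No hypothesis on Artin $L$-functions is used.

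## Abridged Version

Let $\rho$ be an Artin representation of $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$ with conductor $N(\rho)$, and put $\delta(\rho)=N(\rho)^{1/\dim\rho}$. For a number field $K$ put $\mathrm{rd}_K=|D_K|^{1/[K:\mathbb Q]}$. For a class $\mathcal C$ of finite groups closed under quotients, set

$$\Delta(\mathcal C)=\liminf_{\dim\rho\to\infty}\delta(\rho),\qquad M(\mathcal C)=\liminf_{[K:\mathbb Q]\to\infty}\mathrm{rd}_K .$$

Here $\rho$ is irreducible with image in $\mathcal C$, and the normal closure of $K$ has its group in $\mathcal C$. We write $\Delta$ and $M$ for the class of all finite groups.

**Theorem.** – *One has $M^{2/3}\le\Delta\le M$. If the classical composition factors of the groups in $\mathcal C$ have bounded rank, then $\Delta(\mathcal C)=M(\mathcal C)$.*

This gives the following asymptotic lower bounds for $\delta(\rho)$.

| | Earlier, assuming Artin's conjecture | Any image | Bounded rank |
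|---|---|---|---|
| Without GRH | 4.73 | 7.94 | 22.38 |
| With GRH | 6.69 | 12.6 | 44.76 |

The explicit formula needs a character with nonnegative values, and the customary choice $\chi\bar\chi$ may double the ramification. We construct instead a permutation character with large orbits whose ramification is at most $1+o(1)$, or $\frac32+o(1)$, times that of $\chi$. The construction uses the classification of finite simple groups. We do not prove $\Delta=M$ in general (see Note 4.4).

## 1. Character ratios

All groups are finite. Let $\tau=\chi/\chi(1)$ be the normalized character of a unitary representation $V$ of $G$. Let $\tau^\natural(g)$ be the mean of the Galois conjugates of $\tau(g)$. For a $G$-set $X$, let $\phi_X(g)$ be the proportion of points fixed by $g$. We write $g^x=x^{-1}gx$, $[g,x]=g^{-1}g^x$, and $\mathbb E$ for a uniform mean.

Our objects are terms of sequences whose index is suppressed, and $o(1)$ is uniform in the group element. We pass freely to subsequences, so each integer parameter is constant or tends to infinity. Every bound on $|\tau|$ below also applies to the Galois conjugates of $V$, hence to $|\tau^\natural|$.

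Call $X$ *$\kappa$-admissible* if it has $o(|X|)$ orbits and

$$1-\phi_X(g)\le(\kappa+o(1))\,(1-\tau^\natural(g))\qquad(g\in G).\tag{1}$$

The first lemma is a form of a classical commutator inequality.

**Lemma 1.1.** – *Let $Q\le G$, and let $g_1,\dots,g_N$ be conjugates of $g$. Then*

$$|\tau(g)|^2\le\mathbb E_{x\in Q}\,\tau([g,x]),\qquad |\tau(g)|^8\le\mathbb E_{i_1,\dots,i_8}\,\tau(g_{i_1}^{-1}g_{i_2}\cdots g_{i_7}^{-1}g_{i_8}).$$

*Proof.* – Let $T$ be the mean of the operators $g^x$, or of the $g_i$. Then $\tau(T)=\tau(g)$ and $|\tau(T)|^2\le\tau(T^*T)\le\tau((T^*T)^4)^{1/4}$. Expand. ∎

**Lemma 1.2.** – *Suppose that $X$ has $o(|X|)$ orbits.*

*(a) Fix $c>0$. If $\tau^\natural(g)\le1-c$ when $\phi_X(g)<1$, and $\tau^\natural(g)=o(1)$ when $\phi_X(g)<1-c$, then $X$ is $1$-admissible.*

*(b) If $\tau^\natural(g)^2\le\phi_X(g)+o(1)$ and $\tau^\natural(g)\le\frac12+o(1)$ when $\phi_X(g)<1$, then $X$ is $\frac32$-admissible.*

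*Proof.* – Part (a) is immediate. For (b), put $t=\tau^\natural(g)$. Then $1-\phi_X(g)\le(1+t)(1-t)+o(1)$, and $1-t\ge\frac12-o(1)$. ∎

**Lemma 1.3.** – *Suppose that the eigenvalues of $g$ can be divided into blocks of two kinds: pairs $(b,\pm ib)$, and blocks lying in one coset of the cube roots of unity with no value of relative frequency above $\frac23+\varepsilon$. Then $\tau^\natural(g)\le\frac12+\frac32\varepsilon$.*

*Proof.* – The conjugates of a root of unity other than $1$ have mean at most $\frac12$. This settles the blocks not containing $1$. For the others, the mean is $0$ for $\pm i$ and $-\frac12$ for a primitive cube root. ∎

We shall use four known results.

**Theorem 1.4.** – *(a)* (Gluck [3]) *Let $L$ be quasisimple of Lie type over $\mathbb F_q$, let $\theta\ne1$ be an irreducible character, and let $y\in L$ be noncentral. Then $|\theta(y)|/\theta(1)\le Cq^{-1/2}$ with $C$ absolute.*

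*(b)* (Larsen–Shalev–Tiep [11, Theorem 1.2.1]) *If moreover $L$ is classical, then $|\theta(y)|/\theta(1)\le q^{-\sqrt s/481}$. Here $s$ is the codimension of the largest eigenspace of $y$ on the natural module, over $\overline{\mathbb F}_q$.*

*(c)* (Roichman [19]) *There are $b>0$ and $0<c<1$ such that, if $n>4$ and $g\in S_n$ moves $s$ points, then*
$$|\chi_\lambda(g)|/\chi_\lambda(1)\le\max(\lambda_1/n,\ \lambda_1'/n,\ c)^{bs}.$$

*(d)* (Hall–Liebeck–Seitz [8], Guralnick–Saxl [4]) *A simple group of Lie type of rank $\ell$ is generated by $O(\ell)$ conjugates of any nontrivial element.*

Standard facts on the generalized Fitting subgroup and on classical groups are in [2] and [10].

## 2. Odlyzko's bounds

Weil's explicit formula, with a test function that makes the sums over zeros and over primes nonnegative, gives the following (see [15]).

**Theorem 2.1.** (Odlyzko, Serre, Poitou) – *Let $K$ have degree $n\to\infty$ and $r_1$ real places. Then*
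$$\log\mathrm{rd}_K\ge\log\Omega+\omega\,r_1/n-o(1).$$
*Unconditionally one may take $\Omega=4\pi e^\gamma=22.38\ldots$ and $\omega=1$. Under GRH for Dedekind zeta functions one may take $\Omega=8\pi e^\gamma=44.76\ldots$ and $\omega=\pi/2$.*

In the other direction, $M<78.5$ by [7].

For an irreducible Artin character $\chi$, Odlyzko [14] applied such estimates to $\chi\bar\chi$, whose root conductor is at most $\delta(\chi)^2$. In the form given by Pizarro-Madariaga [17] and Jones–Roberts [9], this yields $\Delta\ge\sqrt\Omega$ under Artin's conjecture. Pizarro-Madariaga [18] proved $\Delta\le11^4\cdot2^{15}\cdot23$ and asked for a better constant.

Jones and Roberts studied other nonnegative auxiliary characters. In the last section of [9] they reach $\Omega$, under Artin's conjecture and GRH, for families satisfying smallness conditions on the character values. They suggest that no such condition should be needed.

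Proofs of GRH for Dedekind zeta functions and of Artin's conjecture have appeared in recent preprints (see [12] and its references). We do not rely on them. They would make the second row of our table unconditional, but do not by themselves remove the square root.

The pointwise comparison in the next lemma, including the passage to Galois means, follows [9].

**Lemma 2.2.** – *Let $\rho$ be a sequence of Artin representations with images $G\in\mathcal C$, having $\kappa$-admissible $G$-sets $X$. Then $\liminf\delta(\rho)\ge M(\mathcal C)^{1/\kappa}$.*

*Proof.* – Let $G_{p,i}$ be the lower ramification groups at a prime above $p$. By [20, Ch. VI],

$$\log\delta(\rho)=\sum_p\frac{\log p}{|G_{p,0}|}\sum_{i\ge0}\ \sum_{g\in G_{p,i}}(1-\tau(g)).$$

The inner sums are rational, so $\tau$ may be replaced by $\tau^\natural$. The orbits of $X$ correspond to fields $K_j$, and the permutation representation has conductor $\prod|D_{K_j}|$. Hence (1) gives

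$$\sum_j\frac{[K_j:\mathbb Q]}{|X|}\log\mathrm{rd}_{K_j}\le(\kappa+o(1))\log\delta(\rho).\tag{2}$$

For fixed $B$, the orbits of size at most $B$ have total weight $o(1)$. ∎

## 3. Minimal normal subgroups

In Lemmas 3.1–3.3, $L$ is a quasisimple normal subgroup of a group $U$, the order of $S=L/Z(L)$ tends to infinity, and $V$ is a representation of $U$ with $V^L=0$. An element acting trivially on $S$ centralizes $L$. By the classification, these three lemmas cover all cases.

**Lemma 3.1.** – *If $S$ is of Lie type over $\mathbb F_q$ with $q\to\infty$, then $U/C_U(L)$ is $1$-admissible.*

*Proof.* – Let $g\notin C_U(L)$. The index of the proper subgroup $C_S(g)$ tends to infinity, so $[g,x]$ is noncentral for all but a proportion $o(1)$ of the $x\in L$. Lemma 1.1 and Theorem 1.4(a) give $\tau(g)=o(1)$. ∎

The next lemma is related to the results of [16] on the standard character of $S_n$.

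**Lemma 3.2.** – *If $S=A_n$, the natural action of $U$ on $n$ points is $1$-admissible.*

*Proof.* – Let $g$ induce a permutation $\bar g$ moving $s>0$ points. We show that $|\tau(g)|\le1-(1-o(1))s/n$. It suffices to treat a $g$-stable isotypic component for $L$, of type $\theta\ne1$. There $g$ acts as a tensor product of two unitary operators. The first implements $\bar g$ on $\theta$ and is unique up to a scalar.

*Restricted characters.* Suppose $\theta=\chi_\lambda|_{A_n}$, with $\lambda_1\ge\lambda_1'$ and $k=n-\lambda_1\ge1$. We must bound $|\chi_\lambda(\bar g)|/\chi_\lambda(1)$. Given $\varepsilon>0$, fix $K$ with $e^{-bK}\le\varepsilon$. For $k\ge K$ and $n$ large, Theorem 1.4(c) and convexity bound the ratio by
$$e^{-bKs/n}\le1-(1-\varepsilon)s/n.$$

For $k<K$, $\chi_\lambda$ is one of finitely many polynomials in the numbers $m_j$ of $j$-cycles. It has degree $k$ when $m_j$ has weight $j$ [13, I.7, Examples 13–14]. Since $m_1=n-s$ and $m_j\le s$ for $j\ge2$, we get $\chi_\lambda(\bar g)=P(n-s)+O(sn^{k-2})$, where $P$ has degree $k$ and $P(n)=\chi_\lambda(1)$. The ratio is therefore $(1-s/n)^k+O(s/n^2)$, which suffices.

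*Split characters.* Suppose $\theta$ is one half of $\chi_\lambda$, with $\lambda=\lambda'$. Then $\bar g$ is even, and $\theta(\bar g)=\chi_\lambda(\bar g)/2$ unless the cycle lengths of $\bar g$ are odd and distinct. In that case $|\theta(\bar g)|^2\le|C_{A_n}(\bar g)|\le n^{\sqrt n}$. On the other hand $\lambda_1\le(n+1)/2$, so Theorem 1.4(c) gives
$$\chi_\lambda(1)^{-2}=\mathbb E_h|\chi_\lambda(h)/\chi_\lambda(1)|^2\le c_1^n+1/\lceil n/2\rceil!$$
with an absolute $c_1<1$. Thus $\theta(\bar g)/\theta(1)=o(1)$.

*Spin characters.* Suppose $L=2.A_n$ and $\theta$ is faithful. Taking alternate points in each cycle, choose a set $B$ with $|B|\ge s/3$ and $B\cap\bar gB=\emptyset$. Choose $m=\lfloor s/12\rfloor$ disjoint $4$-sets in $B$, and let $Q\le L$ be the preimage of the product of their Klein groups.

For noncentral $x\in Q$, the element $[g,x]$ induces a double transposition on one of these $4$-sets. Conjugation by a lift of another double transposition of that set multiplies it by $-1$. So $\theta([g,x])=0$, and Lemma 1.1 gives $|\tau(g)|^2\le4^{-m}$.

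If $s<12$, take instead $Q\cong2.A_{12}$, on twelve points containing those moved by $\bar g$. At least half of the $[g,x]$ are noncentral in this fixed quasisimple group.

In both cases $|\tau(g)|\le1-c_0$ with $c_0>0$ absolute. Also $\tau(g)=o(1)$ when $s>c_0n$. These two bounds give the claim. ∎

Restriction to an abelian unipotent radical, used next, is the device behind the rank theory of [6].

**Lemma 3.3.** – *If $S$ is classical over a fixed field and of rank tending to infinity, there is a $\frac32$-admissible $U$-set.*

*Proof.* – Let $W$ be the natural module, of dimension $n$, over a field with $f$ elements and characteristic $p$. Odd-dimensional orthogonal groups in characteristic $2$ are viewed as symplectic. For large $n$, $|Z(L)|$ is prime to $p$, and $U$ acts through semilinear similarities or, in the linear case, correlations.

Take $X=\mathbb P(W)$, adding $\mathbb P(W^*)$ in the linear case, and write $\phi=\phi_X$. The number of orbits is bounded. Let $\nu(g)$ be the least rank of $\hat g-1$ over the linear maps $\hat g$ inducing $g$, with $\nu(g)=\infty$ if there are none. For $y\in L$, the codimension in Theorem 1.4(b) is at least $\nu(y)/2$. So

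$$|\tau(y)|\le\eta(\nu(y))\qquad(y\in L),\tag{3}$$

where $\eta$ is a fixed function decreasing to $0$. We check the conditions of Lemma 1.2(b) along an arbitrary sequence of elements $g$ acting nontrivially on $X$.

(a) *If $\phi(g)\to0$, then $\tau(g)\to0$.* By Witt's theorem, the orbits of a stabilizer $L_a$ on $X\setminus\{a\}$ have at least $m$ points, where $m\to\infty$. Now $\mathbb E_{x\in L}\phi([g,x])$ is the probability that $g^xa=ga$, for random $x$ and $a$. Replacing $x$ by $xh$, with $h\in L_a$ random, spreads $g^xa$ uniformly over its $L_a$-orbit. Hence this probability is at most $\phi(g)+1/m$.

For fixed $R$, an element with $\nu\le R$ has $\phi\ge f^{-R}/2$. Lemma 1.1, Markov's inequality and (3) give
$$|\tau(g)|^2\le2f^R(\phi(g)+1/m)+\eta(R).$$
Since $R$ is arbitrary, (a) follows.

A correlation fixes no point of $X$. A properly semilinear map fixes at most $f^{1+n/2}$ points of each projective space. A linear map has $\phi\le f^{1-\nu}$. So we may assume that $\nu(g)=r\ge1$ is constant, and then $\phi(g)=f^{-r}+o(1)$. If there is a form, the map $\hat g$ realizing $\nu(g)$ is an isometry, because its fixed space has dimension above $n/2$.

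(b) *An abelian subgroup.* Let $Y\subset W$ have dimension $\lfloor n/3\rfloor$, and be totally singular if there is a form. Let $A$ be the group of isometries $1+t$ with $tW\subset Y$ and $tY^\perp=0$. In the linear case take all $1+t$ with $tW\subset Y$ and $tY=0$. This abelian $p$-group lifts uniquely to $L$. Its characters correspond to the following objects $\beta$:

- linear maps $Y\to W/Y$ in the linear case;
- quadratic forms on $Y$ in the symplectic case;
- alternating forms on $Y$ in the orthogonal case;
- Hermitian forms on $Y$ in the unitary case.

Their multiplicities in $V$ define a probability measure invariant under $SL(Y)$. Its mass at $\beta=0$ is $\mathbb E_{a\in A}\tau(a)$. This is $o(1)$ by (3), since most $t$ have large rank.

Let $y\in U$ be induced by an isometry $\hat y$ stabilizing $Y$. In the linear case, let $\hat y$ be any linear map stabilizing $Y$ and trivial on $W/Y$. Suppose that $(\hat y-1)|_Y$ has constant rank $d$, image $I$ and kernel $\Phi$. We claim that

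$$|\tau(y)|\le f^{-ed}+o(1),\tag{4}$$

where $e=2$ in the orthogonal case and $e=1$ otherwise.

Indeed, $|\tau(y)|$ is at most the mass of the $\beta$ fixed by $y$. So it suffices to bound the proportion of fixed elements in each nonzero $SL(Y)$-orbit. Choose a basis of $I$ and $j$ further vectors in $\Phi$, all independent. A random element of $SL(Y)$ sends them to a tuple whose law is within $o(1)$ of independent uniform vectors.

A fixed linear map vanishes on $I$, which has probability at most $f^{-d}+o(1)$. The same holds for a quadratic form with zero polarization, which is the square of a linear form. Otherwise, let $b\ne0$ be $\beta$ or its polarization. Invariance gives $b(I,\Phi)=0$, which has probability at most
$$f^{-d\,\mathrm{rank}\,b}+f^{-j}+o(1).$$
A nonzero alternating form has rank at least $2$, and $j$ is arbitrary. This proves (4).

(c) *The bound for $g$.* In the linear case, choose $Y$ containing the image of $\hat g-1$ and a complement to its kernel. Then (4) gives $|\tau(g)|\le f^{-r}+o(1)$.

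In the other cases, choose a nondegenerate subspace $W_0$ of bounded dimension containing the image of $\hat g-1$. Then $\hat g$ is trivial on $W_0^\perp$. For fixed $N$, Witt's theorem provides $L$-conjugates $g_1,\dots,g_N$ of $g$ supported on pairwise orthogonal copies of $W_0$. For distinct indices, the product
$$y=g_{i_1}^{-1}g_{i_2}\cdots g_{i_7}^{-1}g_{i_8}$$
acts as $\hat g$ on four copies, as $\hat g^{-1}$ on four others, and trivially on their orthogonal complement.

Choose $a,c\in\mathbb F_p$ with $1+a^2+c^2=0$. The subspace
$$\{(u,\ v,\ au-cv,\ cu+av):u,v\in W_0\}\subset W_0^4$$
is totally singular, and the diagonal action of $\hat g^{\pm1}$ on it is two copies of $\hat g^{\pm1}|_{W_0}$. Use this subspace in both groups of four copies, and complete it to $Y$ inside the orthogonal complement of the eight. Then (4) applies with $d=4r$. Lemma 1.1 gives $|\tau(g)|^8\le f^{-4er}+28/N+o(1)$. Hence

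$$|\tau(g)|\le f^{-er/2}+o(1).$$

(d) *Transvections.* We now have $|\tau(g)|^2\le\phi(g)+o(1)$ in all cases. We also have $|\tau(g)|\le\frac12+o(1)$, unless $S$ is symplectic, $r=1$ and $f\in\{2,3\}$.

In that case $\hat g$ is a transvection, and it lies in $A$ for a suitable $Y$. Write $g=tz$ with $t\in A$ and $z$ centralizing $L$. Apply (b) to each eigenspace of $z$. Up to a mass $o(1)$, the eigenvalues of $t$ there follow a mixture of the laws of $\exp(\pm2\pi i\beta(u)/f)$, with $\beta$ a nonzero quadratic form and $u$ uniform in $Y$.

Over $\mathbb F_2$ such a form takes each value with probability at least $\frac14$, so $|\tau(g)|\le\frac12+o(1)$. Over $\mathbb F_3$ it takes each value with probability at most $\frac23$, so Lemma 1.3 gives $\tau^\natural(g)\le\frac12+o(1)$. ∎

The next lemma is a weak form of the description in [8] and [4] of linear groups containing an element of small rank. We write $r(g)$ for the rank of $g-1$. Note that $r([g,x])\le2r(g)$.

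**Lemma 3.4.** – *Fix a prime $p$. Let $H$ act irreducibly on an $\mathbb F_p$-space $W$ of dimension tending to infinity, and let its classical composition factors have bounded rank. There is a transitive $H$-set $X$ with $|X|\to\infty$ such that $r(g)=0$ implies $\phi_X(g)=1$, and $\phi_X(g)<\frac34$ implies $r(g)\to\infty$.*

*Proof.* – Take a system of imprimitivity $W=W_1\oplus\dots\oplus W_k$ with $k$ maximal. An element moving $s$ blocks has $r(g)\ge\frac s2\dim W_1$. If $k\to\infty$, let $X$ be the set of blocks.

If $k$ is constant, the stabilizer $H_1$ is primitive on $W_1$. It inherits the hypothesis on composition factors, because its core has bounded index in $H$. A suitable $H_1$-set $X_1$ yields the suitable $H$-set $H\times_{H_1}X_1$. So we may assume that $H\le GL(W)$ is primitive.

If the least rank of a nontrivial element tends to infinity, take $X=H$. Otherwise choose $t\ne1$ with $r(t)$ bounded.

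Normal subgroups of $H$ act homogeneously. So abelian normal subgroups are cyclic, and their nontrivial elements have rank $\dim W$. By P. Hall's theorem on groups of symplectic type [2, 23.9], the Fitting subgroup $F$ has abelian derived subgroup. An element of $F$ of rank below $\frac12\dim W$ is therefore central in $F$, hence trivial. It follows that $t$ centralizes $F$ and that $t\notin F$.

Let $E$ be the product of the components of $H$. Since $C_H(FE)\le F$, some $[t,x]$ with $x\in E$ is nontrivial. It has bounded rank, so it is not in $Z(E)\le F$. A second commutator gives a nontrivial element $y$ of bounded rank in some component $L$. For the same reason, $y\notin Z(L)$.

As $E=L\,C_E(L)$ acts homogeneously, so does $L$. Write $W|_L\cong Y^a$ with $Y$ irreducible. Then $a\le r(y)$, so $\dim Y\to\infty$ and $|L/Z(L)|\to\infty$. A conjugate of $L$ other than $L$ would commute with $y$ and preserve the nonzero space $(y-1)W$, whose dimension is bounded. Hence $L$ is normal.

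If $L$ were of Lie type, its rank would be bounded. By Theorem 1.4(d), boundedly many conjugates of $y$ would generate it, and $W=[W,L]$ would have bounded dimension. Thus $L/Z(L)=A_n$ with $n\to\infty$. Let $X$ be the natural set of $n$ points.

If $g$ moves more than $n/4$ points, choose $B\subset X$ with $|B|\ge n/12$ and $B\cap gB=\emptyset$. Let $L_B$ be the derived subgroup of the preimage of $\mathrm{Alt}(B)$. It commutes with $L_B^g$, so $[x,x']=[[g,x],x']$ has rank at most $4r(g)$ for $x,x'\in L_B$.

The group $L_B$ is generated by two commutators, so $\dim[W,L_B]\le8r(g)$. Being perfect, it acts nontrivially on $[W,L_B]$. Hence $|B|!/2\le p^{64r(g)^2}$, and $r(g)\to\infty$. ∎

Now let $G$ act faithfully, irreducibly and primitively on $V$, with centre $Z$. Every normal subgroup acts homogeneously, and every abelian normal subgroup lies in $Z$.

**Lemma 3.5.** – *Let $W=N/Z$ be an abelian minimal normal subgroup of $G/Z$, of order tending to infinity. There is a $\frac32$-admissible $G$-set. There is a $1$-admissible one if the classical composition factors of $G$ have bounded rank.*

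*Proof.* – The group $W$ is an irreducible $\mathbb F_p[G]$-module for some prime $p$. As $Z(N)=Z$, the commutator defines an invariant symplectic form on $W$, and $\tau$ vanishes on $N\setminus Z$. Lemma 1.1 with $Q=N$ gives

$$|\tau(g)|^2\le p^{-r(g)}=\phi_W(g).\tag{5}$$

If $r(g)=0$ and $g\notin C_G(N)$, then $g$ is conjugate to $\zeta g$ for a scalar $\zeta\ne1$, so $\tau(g)=0$. Hence $G/C_G(N)$ is $1$-admissible when $p\to\infty$.

Let $p$ be constant. Under the hypothesis of bounded rank, (5) and Lemma 3.4 give the conditions of Lemma 1.2(a), with $c=\frac14$.

In general take $X=W$. Its nonzero orbits span $W$, so it has $o(|W|)$ orbits. By (5) and Lemma 1.2(b), it remains to show that $\tau^\natural(g)\le\frac12$ when $r(g)=1$ and $p\in\{2,3\}$.

Here $g$ induces a transvection. Choose $x\in N$ with $y=[g,x]\notin Z$. Then $g$ fixes $yZ$, and $yx=\zeta xy$ for a primitive $p$-th root of unity $\zeta$. If $g$ does not commute with $y$, then $\tau(g)=0$ as above.

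Otherwise $g$ preserves the eigenspaces $V_j=x^jV_0$ of $y$, for $0\le j<p$, whose eigenvalues are $\lambda\zeta^j$. The relation $x^{-1}gx=gy$ identifies $g|_{V_{j+1}}$ with $\lambda\zeta^jg|_{V_j}$. Since $x^p$ is a scalar, $\lambda^p\zeta^{p(p-1)/2}=1$.

For $p=2$ the eigenvalues of $g$ thus come in pairs $(b,\pm ib)$. For $p=3$ they come in triples $(b,\lambda b,\lambda^2\zeta b)$ with $\lambda^3=1$, and these triples are not constant. Lemma 1.3 applies. ∎

## 4. The comparison

The reduction to primitive groups and their normal subgroups is the usual one. Guralnick and Tiep [5] use it to study elements close to scalars.

**Theorem 4.1.** – *Let $\chi$ be a sequence of irreducible characters of groups $G$, with $\chi(1)\to\infty$. Along a subsequence there are $\frac32$-admissible $G$-sets. If the classical composition factors of $G$ have bounded rank, there are $1$-admissible ones.*

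*Proof.* – Write $\chi=\mathrm{Ind}_U^G\psi$ with $\psi$ primitive. If $[G:U]\to\infty$, take $X=G/U$, since $|\tau|\le\phi_X$.

If the index is constant, then $\psi(1)\to\infty$ and $U$ inherits the hypothesis on composition factors. If $X_1$ is $\kappa$-admissible for $\psi$, with $\kappa\ge1$, then $G\times_UX_1$ is $\kappa$-admissible for $\chi$. Indeed, both sides of (1) are means over $G/U$. A coset moved by $g$ contributes $1$ to $1-\phi_X$ and to $1-\tau^\natural$, and a fixed coset contributes the corresponding terms for $U$. We may therefore assume that $\chi$ is primitive and faithful.

Choose a maximal family $N_1,\dots,N_m$ of pairwise commuting normal subgroups of $G$, each minimal among those strictly containing $Z$. Let $P$ be their product. Each $N_j$ has centre $Z$, so $P/Z=\prod N_j/Z$. By maximality, $C_G(P)=Z$. Thus $G/Z$ embeds in the group of automorphisms of $P$ trivial on $Z$, and
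$$\chi(1)^2\le|G/Z|\le|P/Z|!\cdot|P/Z|.$$
So $|P/Z|\to\infty$. Also, on any normal subgroup, $\tau$ is a normalized irreducible character. It is therefore multiplicative across the factors of a normal central product.

*Case 1: some $|N_j/Z|$ tends to infinity.* If $N_j/Z$ is abelian, use Lemma 3.5. Otherwise $N_j=ZL_1\cdots L_k$, where $G$ permutes the components $L_i$ transitively. Let $d\ge2$ be the degree of the irreducible constituent of $\chi|_{L_1}$.

If $g$ moves $s>0$ components, choose a set $J$ of at least $s/3$ of them that is disjoint from its image. For $x\in Q=\prod_{i\in J}L_i$ we have
$$\tau([g,x])=\tau((x^{-1})^g)\,\tau(x)=|\tau(x)|^2 .$$
Lemma 1.1 and orthogonality give

$$|\tau(g)|\le d^{-|J|}.\tag{6}$$

If $k\to\infty$, the set of components is $1$-admissible, by Lemma 1.2(a) with $c=\frac12$.

If $k$ is constant, then $|L_1/Z(L_1)|\to\infty$, and $d\to\infty$ by Jordan's theorem. Apply Lemma 3.1, 3.2 or 3.3 to $U=N_G(L_1)$ to get a set $X_1$, and put $X=G\times_UX_1$. If $g$ normalizes every $L_i$, then (1) follows by averaging over the conjugates of $g$, which lie in $U$. Otherwise it follows from (6). Lemma 3.3 is not needed when the rank is bounded.

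*Case 2: the orders $|N_j/Z|$ are bounded.* Then $m\to\infty$. On $N_j\setminus Z$ the function $|\tau|$ stays away from $1$, since it comes from nonscalar matrices of bounded size and bounded projective order.

Let $g\notin C_G(N_j)$. If $g$ acts nontrivially on $N_j/Z$, at least half of the $[g,x]$, for $x\in N_j$, are noncentral. If it acts trivially, $x\mapsto[g,x]$ is a nontrivial linear character. In both cases $|\mathbb E_{x\in N_j}\tau([g,x])|\le1-c$ for a fixed $c>0$. Lemma 1.1 with $Q=P$ gives
$$|\tau(g)|^2\le(1-c)^s,$$
where $s$ is the number of $N_j$ not centralized by $g$.

Form $u=\lfloor\sqrt m\rfloor$ disjoint batches of $u$ indices, and let $P_1,\dots,P_u$ be the corresponding products of the $N_j$. Let $X$ be a disjoint union of copies of the sets $G/C_G(P_l)$, with the same total size for each $l$. Its orbits have at least $2^u$ points, and $1-\phi_X(g)\le s/u$. So $X$ is $1$-admissible by Lemma 1.2(a). ∎

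We can now prove the result announced at the start.

**Theorem 4.2.** – *One has $M^{2/3}\le\Delta\le M$. If the classical composition factors of the groups in $\mathcal C$ have bounded rank, then $\Delta(\mathcal C)=M(\mathcal C)$. In particular,*
$$7.94<\Delta<78.5,\qquad\text{and}\qquad\Delta>12.6\ \text{ under GRH},$$
*while $\Delta(\mathcal C)\ge4\pi e^\gamma$, and $\Delta(\mathcal C)\ge8\pi e^\gamma$ under GRH.*

*Proof.* – The lower bounds follow from Theorem 4.1, Lemma 2.2 and Theorem 2.1.

The upper bound is a simple averaging argument, valid for any class $\mathcal C$ closed under quotients. Let $1<B<\Delta(\mathcal C)$. The irreducible $\rho$ with image in $\mathcal C$ and $\delta(\rho)\le B$ have bounded dimension and conductor, so they are finite in number [1]. Each occurs in a transitive permutation representation with multiplicity at most its dimension. By the conductor–discriminant formula, $\mathrm{rd}_K\ge B^{1-O(1/[K:\mathbb Q])}$ for the fields of the class. Hence $M(\mathcal C)\ge B$. ∎

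*Note 4.3.* – The signature can be taken into account. Let $\sigma$ be complex conjugation. Then $\phi_X(\sigma)$ is the mean of $r_1(K_j)/[K_j:\mathbb Q]$ with the weights of (2). So (1), (2) and Theorem 2.1 give
$$\kappa\log\delta(\rho)\ge\log\Omega+\omega\max\bigl(0,\ 1-\kappa(1-\tau(\sigma))\bigr)-o(1),$$
with $\kappa=\frac32$ in general and $\kappa=1$ in bounded rank. For example, under GRH, irreducible representations with solvable image and $\rho(\sigma)=1$ satisfy $\delta(\rho)\ge215.33-o(1)$.

*Note 4.4.* – The factor $\frac32$ enters only in Lemmas 3.3 and 3.5, where it reflects the behaviour of Weil representations over a fixed finite field. For instance, in the normalizer of an extraspecial $2$-group, the element $\mathrm{diag}(1,1,1,-1)\otimes1$ has $\tau=\frac12$ and $\phi_W=\frac14$. By Theorem 4.2, a family with $\liminf\delta(\rho)<M$ must involve classical composition factors of unbounded rank. We do not know how to exclude such families, so the suggestion of Jones and Roberts remains open for them.
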